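\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\numberwithin{equation}{section}

\title[Unitriangular groups of every size]{Classification of C*-algebras generated by representations of the unitriangular groups $UT(n,\Z)$}
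\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Eckhardt, Kleski and McKenney found the ordered K-theory of the C*-algebras generated by faithful irreducible representations of $UT(4,\Z)$. We treat $UT(n,\Z)$ for every $n$. The K-groups have rank $(n+1)!/12$, and the algebras are A$\T$ exactly when $n\leq4$. The range of the trace is a lattice of integer-valued polynomials evaluated at the rotation parameter $\theta$. We determine this lattice for $n\leq7$, and for general $n$ at each prime $\ell$ with $\ell(\ell+1)>n-2$. Denominators appear from $n=5$ on, and every integer-valued polynomial occurs for large $n$. When $\theta$ is not algebraic of degree at most $n$, we classify the algebras explicitly up to isomorphism and Morita equivalence.
\end{abstract}
\maketitle

\section{Introduction}
The classification program has shown that the C*-algebra generated by an irreducible representation of a finitely generated nilpotent group is determined by its ordered K-theory \cite{Eck,EM,EG}. To use this theorem one has to know the invariant, and beyond two-step groups it is known in few cases. In this paper we study it for the groups $UT(n,\Z)$ of upper unitriangular integer matrices. A faithful irreducible representation of $UT(n,\Z)$ generates an algebra $B_{n,\theta}$, where the irrational number $\theta$ describes the central character.

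The algebras $B_{3,\theta}$ are the irrational rotation algebras. Their trace has range $\Z+\theta\Z$ on $K_0$ \cite{PV,Rie}, and they are A$\T$ algebras \cite{EE}. The work of Elliott \cite{Ell} and Phillips \cite{Phi} on noncommutative tori extends this picture to two-step groups. Eckhardt, Kleski and McKenney \cite{EKM} proved that $B_{4,\theta}$ is an A$\T$ algebra with K-groups $\Z^{10}$ and trace range $\Z+\theta\Z+\theta^2\Z$. They also showed that $B_{4,\theta}$ determines $\pm\theta$ modulo $\Z$ if $\theta$ has degree greater than four, and determines it up to finitely many choices otherwise. Later work has widened the class of algebras known to be classifiable \cite{EG,EV}, but we know of no calculation of the invariant for $n\geq5$. Mathai \cite{Ma2} has a general index formula for the range of the trace on a twisted group algebra, which he evaluates for manifolds of dimension at most four. That formula is our starting point.

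The known cases suggest that $B_{n,\theta}$ should be an A$\T$ algebra with trace range $\Z+\theta\Z+\dots+\theta^{n-2}\Z$. Both guesses fail for every $n\geq5$. The K-groups contain torsion, and there is a $K_0$-class of trace $\theta(\theta-1)/2$. For instance,
\[
\tau(K_0(B_{5,\theta}))=\Z+\theta\Z+\tfrac{\theta(\theta-1)}2\Z+\theta^3\Z .
\]
In general, put $m=n-2$. The range of the trace is $\{P(\theta):P\in\Lambda_m\}$ for a lattice $\Lambda_m$ of rational polynomials, and we compare $\Lambda_m$ with
\begin{equation}\label{eq:Im}
I_m=\{P\in\Q[t]:\deg P\leq m\text{ and }q^mP(p/q)\in\Z\text{ for all }p,q\in\Z,\ q\neq0\}.
\end{equation}
We prove in Theorem \ref{thm:lattice} that $\Lambda_m$ is a subgroup of finite index in $I_m$, and that every prime $\ell$ dividing the index satisfies $\ell(\ell+1)\leq m$. In particular $\Lambda_m=I_m$ for $n\leq7$. We also prove that $\Lambda_m$ contains all integer-valued polynomials of degree at most $k$ once $m\geq k(1+2\log_2k)$. We have not been able to decide whether $\Lambda_m=I_m$ for all $m$. For $n\geq8$ this leaves the range of the trace undetermined at the primes with $\ell(\ell+1)\leq n-2$. Our other results hold for every $n$ and do not depend on the answer.

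The denominators are produced in two ways. A Fourier--Mukai transform \cite{Muk} turns the trace into the Euler class of a torus bundle, and a determinant calculation in the spirit of Pimsner \cite{Pim} then yields the Fermat quotients $(\theta^\ell-\theta)/\ell$. The higher binomial coefficients come from a Gysin sequence whose boundary map is killed by inserting columns into the matrices. The second argument was suggested by Berrick's acyclic groups of unitriangular matrices \cite{Ber}, and it uses a cancellation familiar from homology with polynomial coefficients \cite{Bet}.

In Section \ref{sec:iso} we show that $B_{n,\theta}$ is classified by $n$ and the range of its trace. If $\theta$ is transcendental or has degree greater than $n$, then $B_{n,\theta}\cong B_{n,\eta}$ only for $\eta\in\pm\theta+\Z$, and the two algebras are Morita equivalent only for $\eta$ in the $\GL(2,\Z)$-orbit of $\theta$. For the remaining $\theta$ there are finitely many isomorphic algebras in the family. Section \ref{sec:AT} shows that $B_{n,\theta}$ is not an A$\T$ algebra when $n\geq5$.

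\section{Preliminaries}
Call a C*-algebra \textbf{classifiable} if it is unital, separable, simple, infinite dimensional, nuclear and quasidiagonal, has a unique tracial state $\tau$ and finite nuclear dimension, and satisfies the universal coefficient theorem. This class is closed under passing to nonzero corners of matrix algebras.

\begin{theorem}[\cite{Lin,LN,MS,Ror,Win}]\label{thm:class}
A classifiable C*-algebra $A$ is determined up to isomorphism, among classifiable C*-algebras, by $(K_0(A),K_0(A)^+,[1],K_1(A))$. Its positive cone is $K_0(A)^+=\{0\}\cup\{a:\tau(a)>0\}$.
\end{theorem}

\begin{theorem}[\cite{Eck,EM,EG}]\label{thm:nil}
A faithful irreducible representation of a nonabelian, finitely generated, torsion free nilpotent group generates a classifiable C*-algebra.
\end{theorem}

\subsection{Representation-theoretic description}
Write $U_n=UT(n,\Z)$ and $U_n(\R)=UT(n,\R)$, and let $e_{ij}$ be the matrix units. When we speak of $B_{n,\theta}$ we always take
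\[
n=m+2\geq3 .
\]
The center $Z$ of $U_n$ is generated by $1+e_{1n}$. For irrational $\theta$, extend the character $1+e_{1n}\mapsto e^{2\pi i\theta}$ of $Z$ by zero to a trace on $U_n$, and let $B_{n,\theta}$ be the C*-algebra generated by its GNS representation. Up to isomorphism these are exactly the algebras generated by faithful irreducible representations of $U_n$ \cite{CM,MR}. In particular they are classifiable.

\subsection{Twisted group C*-algebra}
Put $\Gamma_m=U_n/Z$. Then $B_{n,\theta}\cong C^*_r(\Gamma_m,e^{2\pi i\theta\omega})$, where $\omega$ is an integer cocycle for the extension $Z\to U_n\to\Gamma_m$; see \cite[Section 4]{EG}. Write an element of $U_n(\R)$ as
\[
\begin{pmatrix}1&x&z\\0&u&y\\0&0&1\end{pmatrix},\qquad u\in U_m(\R),
\]
and put $\xi=xu^{-1}$. Left multiplication by an integer matrix with entries $x_0,u_0,y_0$ acts by
\[
(u,\xi,y)\longmapsto(u_0u,\ (\xi+x_0)u_0^{-1},\ u_0y+y_0).
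\]
The quotient $M_m$ of the space of triples $(u,\xi,y)$ is a closed classifying manifold for $\Gamma_m$. It is the fiber product of two dual flat $m$-torus bundles over $U_m\backslash U_m(\R)$, with fiber coordinates $\xi$ and $y$.

The circle bundle $U_n\backslash U_n(\R)\to M_m$ has the connection form $dz-\xi\cdot dy$. Let $\cL$ be the associated line bundle. Its Chern class $c$ is the class of $\omega$ up to sign. After changing the sign of $\xi$ if necessary, it is represented by
\begin{equation}\label{eq:c}
c=d\xi\cdot dy=\sum_{i=1}^m d\xi_i\wedge dy_i .
\end{equation}

For a compact space $X$ we write $K_*(X)$ for K-homology, with indices read modulo two. If $\beta$ is a real cohomology class and $a\in K_*(X)$, then $\la\beta,a\ra$ denotes the pairing of $\beta$ with $\ch(a)\in H_*(X;\Q)$. The following is the twisted Baum--Connes isomorphism for a group of polynomial growth, combined with the twisted $L^2$-index theorem. We orient the circle bundle so that the sign in the exponent is as stated.

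\begin{theorem}[Mathai \cite{Ma1,Ma2}]\label{thm:mathai}
The twisted assembly map $\mu_\theta:K_i(M_m)\to K_i(B_{n,\theta})$ is an isomorphism for $i=0,1$. It sends the class of a point to $[1]$, and
\[
\tau(\mu_\theta(a))=\la e^{\theta c},a\ra\qquad\text{for }a\in K_0(M_m).
\]
\end{theorem}

\section{Computation of $K_*$}
By Theorem \ref{thm:mathai} the K-groups of $B_{n,\theta}$ are finitely generated and independent of $\theta$. We find their ranks here and return to their torsion in Section \ref{sec:AT}.

\begin{proposition}\label{prop:rank}
Both $K_0(M_m)$ and $K_1(M_m)$ have rank $(n+1)!/12$.
\end{proposition}
\begin{proof}
Let $W=\C^m$ and let $\mathfrak n$ be the Lie algebra of strictly upper triangular $m\times m$ matrices. The complexified Lie algebra of $\Gamma_m$ is $(W\oplus W^*)\rtimes\mathfrak n$, with $W\oplus W^*$ abelian. Nomizu's theorem \cite{Nom} therefore gives
\[
H^*(M_m;\C)\cong\bigoplus_{a,b=0}^mH^*(\mathfrak n;\ext^aW\otimes\ext^bW^*).
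\]
By Kostant's theorem \cite{Kos}, $H^*(\mathfrak n;V)$ has total dimension $m!$ for each irreducible rational representation $V$ of $\GL(m,\C)$. By Pieri's rule, $\ext^aW\otimes\ext^bW^*$ has $1+\min(a,b,m-a,m-b)$ irreducible summands. The sum of these numbers over $a$ and $b$ is
\[
\sum_{0\leq j\leq m/2}(m+1-2j)^2=\binom{m+3}3 .
\]
So the total Betti number is $(m+3)!/6$. A nilmanifold has Euler characteristic zero, so the even and odd degrees contribute equally.
\end{proof}

\section{Range of the trace}
\begin{definition}
For $a\in K_0(M_m)$ put $P_a(t)=\la e^{tc},a\ra\in\Q[t]$, and let
\[
\Lambda_m=\{P_a:a\in K_0(M_m)\},\qquad \Lambda_m(\theta)=\{P(\theta):P\in\Lambda_m\}.
\]
\end{definition}
Thus $\Lambda_m(\theta)=\tau(K_0(B_{n,\theta}))$. By \eqref{eq:c} each $P_a$ has degree at most $m$. We often identify a polynomial $P\in\Q[t]_{\leq m}$ with the binary form $q^mP(p/q)$ of degree $m$. Then the group $I_m$ of \eqref{eq:Im} consists of the forms that take integer values on $\Z^2$. (The condition for $q=0$ follows from the others, since the value modulo $\Z$ is periodic in $q$.) Its elements are in particular integer-valued polynomials in $t$, so $m!\,I_m\subseteq\Z[t]_{\leq m}$.

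\begin{proposition}\label{prop:bounds}
We have $\Lambda_k\Lambda_m\subseteq\Lambda_{k+m}$ and $\Z[t]_{\leq m}\subseteq\Lambda_m\subseteq I_m$. Also $\Lambda_m\subseteq\Lambda_{m+1}$.
\end{proposition}
\begin{proof}
Taking the block sum of the coordinates $u$ and concatenating the coordinates $\xi$ and $y$ defines a map $M_k\times M_m\to M_{k+m}$. It pulls $c$ back to $c\otimes1+1\otimes c$, so the image of $a\times a'$ has polynomial $P_aP_{a'}$. Since $M_1$ is a two-torus and $c$ generates its top cohomology, $\Lambda_1=\Z+t\Z$. This gives every inclusion except $\Lambda_m\subseteq I_m$.

For $q\neq0$ the map $\phi:\xi\mapsto q\xi$ is a covering of $M_m$ by itself with $|q|^m$ sheets, and $\phi^*c=qc$. If $\phi^!a$ is the transfer of $a$, then
\[
|q|^mP_a(p/q)=\la\phi^*e^{pc/q},\phi^!a\ra=\la e^{pc},\phi^!a\ra .
\]
This is the index pairing of $\phi^!a$ with $\cL^p$, which is an integer.
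\end{proof}

\subsection{A dual torus bundle}
The variables $p$ and $q$ play the same role in $I_m$. We now give a description of $\Lambda_m$ with the same symmetry.

Let $L$ be a free abelian group of finite rank. Let $G_m(L)=L^m\rtimes U_m$ be the group of block matrices $\left(\begin{smallmatrix}u&y\\0&1\end{smallmatrix}\right)$, where $u\in U_m$ and $y$ is a column with entries $y_1,\dots,y_m\in L$. We think of elements of $L$ as row vectors. Let $X_m(L)$ be the corresponding nilmanifold, with coordinates $u\in U_m(\R)$ and $y\in(L\otimes\R)^m$. It is functorial in $L$. A linear functional $\lambda:L\to\R$ gives a closed $m$-form
\[
e_\lambda=d\lambda(y_1)\wedge\dots\wedge d\lambda(y_m)
\]
on $X_m(L)$, which is well defined because $U_m$ has determinant one. For $b\in K_m(X_m(L))$ put $F_b(\lambda)=\la e_\lambda,b\ra$. This is homogeneous of degree $m$ in $\lambda$. We regard elements of $L$ as linear functions of $\lambda$, so that the symmetric power $\Sym^mL$ is the group of forms of degree $m$ with integer coefficients. For $L=\Z^2$ we call the basis vectors $p$ and $q$.

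\begin{proposition}\label{prop:dual}
As a group of binary forms, $\Lambda_m=\{F_b:b\in K_m(X_m(\Z^2))\}$. In particular $\Lambda_m$ is invariant under $\GL(2,\Z)$.
\end{proposition}
\begin{proof}
Write the coordinates on $X=X_m(\Z^2)$ as $(u,y,w)$ with $y,w\in\R^m$. Then $e_{(t,1)}=\bigwedge_i(t\,dy_i+dw_i)$. Let $N$ be the fiber product of three flat torus bundles with coordinates $(u,\xi,y,w)$. Forgetting $w$ and $\xi$ gives torus bundles $\pi:N\to M_m$ and $\pi':N\to X$. Their vertical tangent bundles have unipotent holonomy and so are trivial. Hence there are transfer maps $\pi^!$ and $\pi'^!$ in K-homology, which are adjoint, up to a fixed sign, to integration along the fibers. Forgetting $y$ gives another map $N\to M_m$, which pulls $\cL$ back to a line bundle $\mathcal P$ with Chern form $d\xi\cdot dw$. We have
\[
\int_{\pi'}e^{d\xi\cdot dw}\wedge e^{tc}=\pm e_{(t,1)},\qquad
\int_{\pi}e^{-d\xi\cdot dw}\wedge e_{(t,1)}=\pm e^{tc}.
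\]
For the first formula, take the part of $\exp\big(d\xi\cdot(t\,dy+dw)\big)$ of top degree in $d\xi$. For the second, note that in a product with $e_{(t,1)}$ we may replace $dw_i$ by $-t\,dy_i$.

Given $b$, the class $a=\pi_*(\mathcal P\cap\pi'^!b)$ therefore satisfies $P_a(t)=\pm F_b(t,1)$. Given $a$, the class $b=\pi'_*(\mathcal P^{-1}\cap\pi^!a)$ satisfies the same relation. The last assertion follows from the functoriality of $X_m$.
\end{proof}

\begin{lemma}\label{lem:sym}
There is a homomorphism $\jmath:\Sym^mL\to K_m(X_m(L))$, natural in $L$, such that $F_{\jmath(f)}=f$.
\end{lemma}
\begin{proof}
The K-homology of the fiber torus of $X_m(L)$ is naturally the exterior algebra of $L^m=\Z^m\otimes L$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\Z^m$, and let $\jmath(v_1,\dots,v_m)$ be the image in $K_m(X_m(L))$ of $\epsilon_1v_1\wedge\dots\wedge\epsilon_mv_m$. This is multilinear and natural, and it pairs with $e_\lambda$ to give $\prod\lambda(v_i)$. It remains to check symmetry.

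Fix $i<m$. Let $[a,b]$ be the exterior product above with the factors in positions $i$ and $i+1$ replaced by $\epsilon_av_i\wedge\epsilon_bv_{i+1}$. The element $g=1+e_{i,i+1}$ of $U_m$ satisfies
\begin{align*}
(g-1)[i,i+1]&=[i,i],\\
(g-1)[i+1,i+1]&=[i,i+1]+[i+1,i]+[i,i].
\end{align*}
Inner automorphisms of $G_m(L)$ act trivially on $K_*(X_m(L))$, so $[i,i+1]$ and $-[i+1,i]$ have the same image. This says that $\jmath$ is symmetric in $v_i$ and $v_{i+1}$.
\end{proof}

\subsection{Fermat quotients}
For $v\in\{p,q\}$ and a polynomial $F(s,p,q)$, write $\Delta_vF=F(s+v,p,q)-F(s,p,q)$.

\begin{lemma}\label{lem:det}
Let $F_p,F_q\in\Z[s,p,q]$ be forms of degree $m$ with $\Delta_pF_p+\Delta_qF_q=0$. Then
\[
\int_0^pF_p(s,p,q)\,ds+\int_0^qF_q(s,p,q)\,ds\ \in\ \Lambda_{m+1}.
\]
\end{lemma}
\begin{proof}
Let $L=\Z p\oplus\Z q$ and $X'=X_m(\Z s\oplus L)$. We use coordinates $(u,\alpha,y)$ on $X'$, where $\alpha\in\R^m$ is the component along $s$. For $v\in\{p,q\}$, the automorphism $s\mapsto s+v$ of $\Z s\oplus L$ induces the diffeomorphism $\sigma_v(u,\alpha,y)=(u,\alpha,y+\alpha v)$. Let $E$ be the union of the mapping tori of $\sigma_p$ and $\sigma_q$ along $X'$. On the cylinder belonging to $v$, define a map to $X_{m+1}(L)$ by
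\[
(u,\alpha,y,r)\longmapsto
\begin{pmatrix}u&\alpha&y+r\alpha v\\0&1&rv\\0&0&1\end{pmatrix},\qquad 0\leq r\leq1 .
\]
This is equivariant for $G_m(\Z s\oplus L)\subseteq G_{m+1}(L)$. At $r=1$, left multiplication by an element of $G_{m+1}(L)$ removes the entry $v$ and leaves the image of $(\sigma_v(u,\alpha,y),0)$. So we get a map $E\to X_{m+1}(L)$.

The pair $(E,X')$ has the exact sequence
\[
K_{m+1}(E)\longrightarrow K_m(X')\oplus K_m(X')\xrightarrow{\ (\sigma_{p*}-1,\ \sigma_{q*}-1)\ }K_m(X').
\]
By the naturality of $\jmath$, the second map sends $(\jmath F_p,\jmath F_q)$ to $\jmath(\Delta_pF_p+\Delta_qF_q)=0$. Choose a lift $b\in K_{m+1}(E)$.

The pullback of $e_\lambda$ vanishes on $X'$, and on the cylinder belonging to $v$ it equals $e_{(r\lambda(v),\lambda)}\wedge\lambda(v)\,dr$. It thus comes from $H^{m+1}(E,X';\R)$, and its pairing with $b$ can be computed from the relative class $(\jmath F_p,\jmath F_q)$. Up to sign the result is
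\[
\sum_{v\in\{p,q\}}\int_0^1F_v(r\lambda(v),\lambda)\,\lambda(v)\,dr .
\]
Now push $b$ forward to $X_{m+1}(L)$ and apply Proposition \ref{prop:dual}.
\end{proof}

\begin{proposition}\label{prop:fermat}
For each prime $\ell$, the form $f_\ell=(p^\ell q-pq^\ell)/\ell$ belongs to $\Lambda_{\ell+1}$. Equivalently, $(t^\ell-t)/\ell\in\Lambda_{\ell+1}$.
\end{proposition}
\begin{proof}
Put $\varphi=s^\ell/\ell$ and
\[
F_p=\Delta_q\varphi-q^\ell/\ell,\qquad F_q=-\Delta_p\varphi+p^\ell/\ell .
\]
These forms have integer coefficients by the binomial theorem, and $\Delta_pF_p=\Delta_p\Delta_q\varphi=-\Delta_qF_q$. Both $\int_0^p\Delta_q\varphi\,ds$ and $\int_0^q\Delta_p\varphi\,ds$ equal $\Psi(p+q)-\Psi(p)-\Psi(q)$, where $\Psi(s)=\int_0^s\varphi$. So the form produced by Lemma \ref{lem:det} is $f_\ell$.
\end{proof}

The next lemma is a small case of the description of integer-valued binary forms by Johnson and Patterson \cite{JP}. We include the short proof.

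\begin{lemma}\label{lem:forms}
If $m<\ell(\ell+1)$, then $I_m\subseteq\Z_{(\ell)}[p,q,f_\ell]$.
\end{lemma}
\begin{proof}
The set $\PP^1(\Z/\ell^2)$ has $\ell$ points over each of the $\ell+1$ points of $\PP^1(\Z/\ell)$. Choose primitive vectors $v_0,\dots,v_m\in\Z^2$ that are distinct in $\PP^1(\Z/\ell^2)$, in such a way that the numbers of them in the various classes of $\PP^1(\Z/\ell)$ differ by at most one. Put $\lambda_j=\det(v_j,\cdot)$. Any $F\in I_m$ satisfies
\[
F=\sum_iF(v_i)\prod_{j\neq i}\frac{\lambda_j}{\lambda_j(v_i)} .
\]
The denominator of the $i$th product has $\ell$-adic valuation $k_i$, the number of $j\neq i$ with $v_j$ in the class of $v_i$. Every class contains at least $k_i$ of the vectors $v_j$ with $j\neq i$. So the numerator contains $k_i$ disjoint groups of $\ell+1$ factors, each group having one factor from every class. The product of such a group is congruent modulo $\ell$ to an integer multiple of $p^\ell q-pq^\ell$. After division by $\ell$ it lies in $\Z[p,q,f_\ell]$.
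\end{proof}

\subsection{Inserting columns}
We now return to $M_m$ and use complex bordism $MU_*$. For $j\geq1$, let $\iota:U_n\to U_{n+j}$ insert $j$ rows and columns of the identity matrix just before the last row and column. Let $\rho:U_n\to U_n$ replace the last column by that of the identity matrix. Both maps are homomorphisms.

\begin{lemma}\label{lem:insert}
The maps $\iota$ and $\iota\circ\rho$ induce the same map $MU_j(BU_n)\to MU_j(BU_{n+j})$.
\end{lemma}
\begin{proof}
The functor $\mathcal F(L)=MU_j(X_{n-1}(L))$ is polynomial of degree at most $j$ in the sense of Eilenberg and Mac Lane \cite{EML}. Indeed, by the Atiyah--Hirzebruch and Hochschild--Serre spectral sequences it has a finite natural filtration whose layers are subquotients of finite sums of the functors $H_a(U_{n-1};\ext^i(L^{n-1}))$ with $i\leq j$. These have degree at most $j$. Since cross effects are exact, that property passes to subquotients and extensions.

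Take $L=\Z^{j+1}$ with basis $v_0,\dots,v_j$. Then $U_n=G_{n-1}(\Z)$, and $G_{n-1}(L)$ is a subgroup of $U_{n+j}$. For $S\subseteq\{0,\dots,j\}$, let $\iota_S:U_n\to U_{n+j}$ be induced by $1\mapsto v_S=\sum_{i\in S}v_i$. Thus $\iota_{\{j\}}=\iota$ and $\iota_\emptyset=\iota\rho$. The bound on the degree gives
\begin{equation}\label{eq:cross}
\sum_S(-1)^{|S|}(\iota_S)_*=0\quad\text{on }MU_j(BU_n).
\end{equation}
Conjugation by the lower right copy of $U_{j+1}$ in $U_{n+j}$ acts on $L$ by right multiplication. For nonempty $S$, some such matrix takes $v_{\min S}$ to $v_S$. Hence $(\iota_S)_*$ depends only on $\min S$. For each $i<j$ the terms of \eqref{eq:cross} with $\min S=i$ cancel. What remains is $(\iota_\emptyset)_*=(\iota_{\{j\}})_*$.
\end{proof}

\begin{lemma}\label{lem:gysin}
Let $k\geq2$ and $\zeta\in MU_{2k-2}(M_m)$. There is $\zeta'\in MU_{2k}(M_{m+2k-1})$ with $\la c^k,\zeta'\ra=\la c^{k-1},\zeta\ra$.
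\end{lemma}
\begin{proof}
The circle bundle $\pi:BU_n\to M_m$ has the Gysin sequence
\[
MU_{2k}(M_m)\xrightarrow{\ \cap\ }MU_{2k-2}(M_m)\xrightarrow{\ \partial\ }MU_{2k-1}(BU_n)\xrightarrow{\ \pi_*\ }MU_{2k-1}(M_m),
\]
where $\cap$ is cap product with the Euler class of $\cL$. The map $\rho$ kills the center, so it factors through $\pi$ and $\rho_*\partial\zeta=0$. Lemma \ref{lem:insert} with $j=2k-1$ gives $\iota_*\partial\zeta=0$.

Now $\iota$ sends $1+e_{1n}$ to $1+e_{1,n+j}$. It therefore induces a map $M_m\to M_{m+j}$ that preserves $\cL$ and gives a map of Gysin sequences. So the image of $\zeta$ in $MU_{2k-2}(M_{m+j})$ is the cap product of some $\zeta'$ with the Euler class, and this $\zeta'$ is as required.
\end{proof}

\begin{proposition}\label{prop:stable}
If $k\geq1$ and $m\geq k(1+2\log_2k)$, then $\Lambda_m$ contains every integer-valued polynomial of degree at most $k$.
\end{proposition}
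\begin{proof}
Fix a prime $\ell$. Let $d(k)$ be the least $m$ for which some $\zeta\in MU_{2k}(M_m)$ has $\la c^k,\zeta\ra$ prime to $\ell$. Then $d(1)=1$, and $d(k)\leq d(k-1)+2k-1$ by Lemma \ref{lem:gysin}. Let $k=\sum k_i\ell^i$ be the expansion of $k$ in base $\ell$. The multinomial coefficient $k!/\prod_i(\ell^i!)^{k_i}$ is prime to $\ell$. Using products as in Proposition \ref{prop:bounds}, we obtain
\begin{equation}\label{eq:digits}
d(k)\leq\sum_ik_i\,d(\ell^i).
\end{equation}
We claim that $d(\ell^r)\leq(2r+1)\ell^r$. If this is true for exponents below $r\geq1$, then \eqref{eq:digits} gives
\[
d(\ell^r)\leq d(\ell^r-1)+2\ell^r-1\leq(2r-1)(\ell^r-1)+2\ell^r-1\leq(2r+1)\ell^r .
\]
This proves the claim, and \eqref{eq:digits} now yields $d(k)\leq k(1+2\log_2k)$.

A stably complex $2i$-manifold $V\to M_{m'}$ defines a K-homology class whose polynomial is $\int_Ve^{tc}\operatorname{Td}(V)$. This has degree at most $i$, and the coefficient of $t^i$ is $\la c^i,[V]\ra/i!$. So for each $i\leq k$ the group $\Lambda_m$ contains an integer-valued polynomial of degree $i$ whose leading coefficient is $1/i!$ times an integer prime to $\ell$. These $k+1$ polynomials have the same $\Z_{(\ell)}$-span as $\binom t0,\dots,\binom tk$. Since $\ell$ was arbitrary, the result follows.
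\end{proof}

We collect the results of this section.

\begin{theorem}\label{thm:lattice}
The lattice $\Lambda_m$ is $\GL(2,\Z)$-invariant and $\Z[t]_{\leq m}\subseteq\Lambda_m\subseteq I_m$. Moreover:
\begin{enumerate}
\item Every prime $\ell$ dividing $[I_m:\Lambda_m]$ satisfies $\ell(\ell+1)\leq m$. In particular $\Lambda_m=I_m$ for $m\leq5$.
\item $\binom t2\in\Lambda_m$ if and only if $m\geq3$.
\item $\binom tk\in\Lambda_m$ whenever $m\geq k(1+2\log_2k)$. Hence $\bigcup_m\Lambda_m$ is the ring of all integer-valued polynomials.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence is contained in Propositions \ref{prop:bounds} and \ref{prop:dual}. By Propositions \ref{prop:bounds} and \ref{prop:fermat}, $\Lambda_m$ contains the degree $m$ part of $\Z[p,q,f_\ell]$ for every $\ell$. So (1) follows from Lemma \ref{lem:forms}. For (2), the polynomial $\binom t2$ lies in $\Lambda_3$ by Proposition \ref{prop:fermat}, and it does not lie in $I_2$ because $4\binom{1/2}2=-1/2$. Part (3) is Proposition \ref{prop:stable}.
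\end{proof}

\begin{remark}
The $2$-adic valuation of $\binom{1/2}k$ is $-2k+s(k)$, where $s(k)$ is the sum of the binary digits of $k$. So $\binom tk\in\Lambda_m$ forces $m\geq2k-s(k)$, and the bound in (3) is optimal up to a logarithmic factor.
\end{remark}

\section{Elliott invariants}
\begin{theorem}\label{thm:main}
Let $n=m+2\geq3$ and let $\theta$ be irrational. Then $B_{n,\theta}$ is a simple C*-algebra with a unique trace, and $K_i(B_{n,\theta})\cong K_i(M_m)$ has rank $(n+1)!/12$ for $i=0,1$. Under this identification $[1]$ is the class of a point and
\[
K_0(B_{n,\theta})^+=\{0\}\cup\{a:P_a(\theta)>0\}.
\]
The range of the trace is $\Lambda_m(\theta)$, where $\Lambda_m$ is as in Theorem \ref{thm:lattice}. In particular, with $\tau_n=\tau(K_0(B_{n,\theta}))$,
\begin{align*}
\tau_5&=\Z+\theta\Z+\tbinom\theta2\Z+\theta^3\Z,\\
\tau_6&=\Z+\theta\Z+\tbinom\theta2\Z+\tbinom\theta3\Z+\theta^4\Z,\\
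\tau_7&=\Z+\theta\Z+\tbinom\theta2\Z+\tbinom\theta3\Z+\theta\tbinom\theta3\Z+\theta^5\Z .
\end{align*}
For $n\geq5$ and $\deg\theta>n-2$, the range is strictly larger than $\Z+\theta\Z+\dots+\theta^{n-2}\Z$.
\end{theorem}
\noindent Here and below a transcendental number has infinite degree.
\begin{proof}
The general statements follow from Theorems \ref{thm:class}, \ref{thm:nil}, \ref{thm:mathai} and \ref{thm:lattice} and Proposition \ref{prop:rank}. Let $m\leq5$. By Lemma \ref{lem:forms}, the group $\Lambda_m=I_m$ is generated by $\Z[t]_{\leq m}$, the polynomials $t^i(t^2-t)/2$ with $i\leq m-3$, and the polynomials $t^i(t^3-t)/3$ with $i\leq m-4$. The displayed formulas follow, because $\binom t3=t(t^2-t)/2-(t^3-t)/3$.
\end{proof}

\begin{remark}
For $n=3$ and $n=4$ the theorem recovers the ranks and trace ranges found in \cite{PV,Rie} and \cite{EKM}. The first case of the equality $\Lambda_m=I_m$ that we leave open is $n=8$. We do not know whether the element $t(t-1)(t-2)(t-3)(2t-1)/8$ of $I_6$ belongs to $\Lambda_6$.
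\end{remark}

\section{An isomorphism criterion}\label{sec:iso}
We first reduce the classification to a question about subgroups of $\R$. The order unit needs some care, because $1$ can be divisible in $\Lambda_m(\theta)$ when $\theta$ is algebraic.

\begin{proposition}\label{prop:crit}
The algebras $B_{n,\theta}$ and $B_{n',\eta}$ are Morita equivalent if and only if $n=n'$ and $\Lambda_m(\theta)=r\Lambda_m(\eta)$ for some $r>0$. They are isomorphic if and only if this holds with $r=1$.
\end{proposition}
\begin{proof}
The rank of $K_0$ determines $n$. A Morita equivalence matches the traces up to a positive scalar, and an isomorphism matches them exactly. So the conditions are necessary.

Suppose that $H=\Lambda_m(\theta)=r\Lambda_m(\eta)$. The class of a point generates a direct summand of $K_0(M_m)$. So we can write $K_0(M_m)=A\oplus T$, where $T$ is the torsion subgroup and $A$ is free and contains the point class as a primitive element. The two surjections $A\to H$ given by $a\mapsto P_a(\theta)$ and $a\mapsto rP_a(\eta)$ both split. Each therefore identifies $A$ with $H\oplus\Z^\nu$. Comparing the two identifications gives an order isomorphism $K_0(B_{n,\theta})\to K_0(B_{n,\eta})$. It takes $[1]$ to the class of a nonzero projection in a matrix algebra over $B_{n,\eta}$. By Theorem \ref{thm:class} the corresponding corner is isomorphic to $B_{n,\theta}$, so the algebras are Morita equivalent.

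Now let $r=1$. In the two identifications the point class has the form $(1,\kappa)$ and $(1,\kappa')$. If $n=3$ then $\nu=0$ and we are done. Otherwise $\nu\geq(n+1)!/12-(n-1)\geq2$. Let $e$ be the largest integer that divides $1$ in $H$. Since the point class is primitive, $\kappa$ and $\kappa'$ are unimodular modulo $e$. The group $\SL(\nu,\Z)$ is transitive on unimodular vectors modulo $e$, so there is $g\in\SL(\nu,\Z)$ with $\kappa'-g\kappa\in e\Z^\nu$. Choose a homomorphism $\psi:H\to\Z^\nu$ with $\psi(1)=\kappa'-g\kappa$. Then $(h,v)\mapsto(h,gv+\psi(h))$, extended by the identity on $T$, is an order isomorphism that preserves the unit. Apply Theorem \ref{thm:class}.
\end{proof}

By the $\GL(2,\Z)$-invariance of $\Lambda_m$,
\begin{equation}\label{eq:mob}
\Lambda_m(\theta)=|\gamma\theta+\delta|^m\,\Lambda_m\Big(\frac{\alpha\theta+\beta}{\gamma\theta+\delta}\Big)
\qquad\text{for }\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\GL(2,\Z).
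\end{equation}
The case $n=3$ is in \cite{PV,Rie}, so we assume $n\geq4$ for the rest of this section.

\subsection{$\deg\theta>n$}
In this range \eqref{eq:mob} accounts for all coincidences.

\begin{lemma}\label{lem:rigid}
Suppose that $\deg\theta>n$ and $\Lambda_m(\theta)=r\Lambda_m(\eta)$ with $r>0$. Then $\eta=(\alpha\theta+\beta)/(\gamma\theta+\delta)$ and $r=|\gamma\theta+\delta|^m$ for some $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in\GL(2,\Z)$.
\end{lemma}
\begin{proof}
Evaluation at $\theta$ is injective on $\Q[t]_{\leq m}$. So there is a basis $A_0,\dots,A_m$ of this space with $A_i(\theta)=r\eta^i$. Let $C,C'\subseteq\PP^m(\C)$ be the rational normal curves parametrized by $[1:t:\dots:t^m]$ and $[A_0(t):\dots:A_m(t)]$.

The relations $A_0^{i-1}A_i=A_1^i$ and $A_0\neq0$ hold at $\theta$. They therefore hold at every conjugate of $\theta$, or at every transcendental number if $\theta$ is transcendental. So $C$ and $C'$ have at least $n+1=m+3$ points in common. Distinct points of a rational normal curve are in general position, and $m+3$ points in general position lie on a unique such curve \cite[Theorem 1.18]{Har}. Hence $C=C'$, and the two parametrizations differ by a M\"obius transformation. This transformation is $A_1/A_0$, so it is defined over $\Q$. Thus
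\[
A_i(t)=\kappa(\alpha t+\beta)^i(\gamma t+\delta)^{m-i},
\]
where $\kappa\in\Q$ and $g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ is a nonsingular integer matrix whose entries have no common factor.

In terms of binary forms, the hypothesis now says that $F\mapsto\kappa\,F\circ g$ maps $\Lambda_m$ onto itself. Write $g=g_1\operatorname{diag}(N,1)g_2$ with $g_1,g_2\in\GL(2,\Z)$ and $N\geq1$. By Proposition \ref{prop:dual}, the map $F(p,q)\mapsto\kappa F(Np,q)$ is also an automorphism of the lattice $\Lambda_m$. Its eigenvalues $\kappa N^i$, for $0\leq i\leq m$, are rational and so equal $\pm1$. Hence $N=1$ and $\kappa=\pm1$. Finally $\eta=A_1(\theta)/A_0(\theta)$ and $r=A_0(\theta)$.
\end{proof}

\subsection{$\deg\theta\leq n$}
We use the following theorem of Birch and Merriman \cite{BM} and Gy\H ory \cite{Gyo}: up to translation by $\Z$, a number field has only finitely many integral generators of a given discriminant.

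\begin{lemma}\label{lem:finite}
If $\theta$ is algebraic, then only finitely many $\eta$ modulo $\Z$ satisfy $\Lambda_m(\eta)=\Lambda_m(\theta)$.
\end{lemma}
\begin{proof}
Put $H=\Lambda_m(\theta)$ and choose an integer $D\geq1$ such that $DH$ consists of algebraic integers. Suppose that $\Lambda_m(\eta)=H$. Then $\Q(\eta)=\Q(\theta)$ and $D\eta$ is an algebraic integer. Since $m!\Lambda_m\subseteq\Z[t]_{\leq m}$, the order $\Z[D\eta]$ contains $m!D^mH$. It therefore contains the fixed order $\Z[m!D^m\theta]$, and the discriminant of $D\eta$ divides that of $m!D^m\theta$. So $D\eta$, and hence $\eta$, lies in one of finitely many classes modulo $\Z$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $n\geq4$ and let $\theta,\eta$ be irrational.
\begin{itemize}
\item If $\deg\theta>n$, then $B_{n,\theta}\cong B_{n,\eta}$ if and only if $\eta\in\pm\theta+\Z$. The algebras are Morita equivalent if and only if $\eta$ is in the $\GL(2,\Z)$-orbit of $\theta$.
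\item If $\deg\theta\leq n$, then $B_{n,\theta}\cong B_{n,\eta}$ for only finitely many $\eta$ modulo $\Z$.
\end{itemize}
\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:crit} with \eqref{eq:mob} and Lemmas \ref{lem:rigid} and \ref{lem:finite}. In Lemma \ref{lem:rigid}, the case $r=1$ gives $\gamma\theta+\delta=\pm1$, and so $\gamma=0$.
\end{proof}

For $n=4$ the statements about isomorphism are due to \cite{EKM}. Their criterion also shows that the condition $\deg\theta>n$ cannot be weakened to $\deg\theta\geq n$: if $\theta^4=\theta+1$, then $\Lambda_2(\theta)=\Lambda_2(\theta^2)$. The next example shows that the denominators affect the classification.

\begin{example}
Let $\theta$ be the real root of $t^3-t-1$ and let $\eta=\theta^2$, so that $\eta^2=\theta^2+\theta$. Then $\Lambda_2(\theta)=\Lambda_2(\eta)=\Z[\theta]$ and $B_{4,\theta}\cong B_{4,\eta}$, as noted in \cite{EKM}. The integer spans of $1,\theta,\theta^2,\theta^3$ and $1,\eta,\eta^2,\eta^3$ also agree. However,
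\[
\Lambda_3(\theta)=\Z[\theta]+\tfrac{\theta^2-\theta}2\Z\neq\Z[\theta]+\tfrac\theta2\Z=\Lambda_3(\eta).
\]
So $B_{5,\theta}\not\cong B_{5,\eta}$.
\end{example}

\section{For $n\geq5$ the algebras $B_{n,\theta}$ are not A$\T$ algebras}\label{sec:AT}
Examples of nilpotent groups with representations that generate non-A$\T$ algebras were given in \cite{EKM}. We show that the unitriangular groups provide such examples as well. The source of the obstruction is torsion in the homology of $U_4$, which is well known; we verify what we need.

\begin{lemma}\label{lem:H2}
The group $H_2(U_4;\Z)$ has an element of order two.
\end{lemma}
\begin{proof}
Write $U_4=A\rtimes\Z^2$. Here $A\cong\Z^4$ is the upper right block, with basis $v=e_{23}$, $a=e_{13}$, $b=e_{24}$, $z=e_{14}$, and $\Z^2$ is generated by $g=1+e_{12}$ and $h=1-e_{34}$. The element $g$ sends $v\mapsto v+a$ and $b\mapsto b+z$, while $h$ sends $v\mapsto v+b$ and $a\mapsto a+z$. The other basis vectors are fixed. The images of $g-1$ and $h-1$ on $\ext^2A$ together span the subgroup generated by
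\[
a\wedge z,\qquad b\wedge z,\qquad v\wedge z+a\wedge b,\qquad v\wedge z-a\wedge b .
\]
Hence $E^2_{0,2}\cong\Z^2\oplus\Z/2$ in the Hochschild--Serre spectral sequence. The only differential into this term starts at $E^2_{2,1}=A^{\Z^2}=\Z z$. It vanishes, by comparison with the subgroup $\Z z\times\Z^2$. So $E^2_{0,2}$ embeds in $H_2(U_4;\Z)$.
\end{proof}

\begin{theorem}
If $n\geq5$, then both $K_0(B_{n,\theta})$ and $K_1(B_{n,\theta})$ have an element of order two. Consequently $B_{n,\theta}$ is an A$\T$ algebra if and only if $n\leq4$.
\end{theorem}
\begin{proof}
For $n\geq5$, projection onto the upper left $4\times4$ block kills the center of $U_n$ and makes $U_4$ a retract of $\Gamma_m$. By Theorem \ref{thm:mathai} it is enough to find the elements in the K-homology of the closed parallelizable six-manifold $Y=U_4\backslash U_4(\R)$.

By Lemma \ref{lem:H2} and Poincar\'e duality, $H^4(Y;\Z)$ has an element of order two. Consider the Atiyah--Hirzebruch spectral sequence for $K^*(Y)$. No differential leaves $H^4$, for reasons of dimension. None arrives at $H^4$, since classes in $H^1$ are pulled back from the circle. None arrives at $H^6=\Z$, since the differentials have finite image. So $K^0(Y)$ contains an extension of $H^4(Y;\Z)$ by $H^6(Y;\Z)$. The index map $K^0(Y)\to\Z$ is an isomorphism on $H^6(Y;\Z)$ and splits this extension. Thus $K^0(Y)$ has an element of order two. Poincar\'e duality gives $K_0(Y)\cong K^0(Y)$, and the universal coefficient theorem identifies the torsion subgroups of $K_1(Y)$ and $K^0(Y)$.

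An A$\T$ algebra has torsion free K-theory, so $B_{n,\theta}$ is not one for $n\geq5$. For $n=3$ and $n=4$ it is one by \cite{EE} and \cite{EKM}.
\end{proof}

\end{document}
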